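\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\RP{\mathbb{RP}}
\def\M{\mathcal M}
\def\ri{\mathrm i}
\def\rd{\mathrm d}
\def\SL{\mathrm{SL}}
\def\sltwo{\mathfrak{sl}(2)}
\def\tr{\operatorname{trace}}
\def\diag{\operatorname{diag}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Global Existence, Blow-up and Almost Periodicity for Krichever--Novikov Flows on Star-Shaped Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the flows on closed star-shaped curves obtained by adding a binary quartic form $Q$ to Pinkall's Hamiltonian density. Their projectivizations are the Krichever--Novikov equations, the Schwarzian KdV equation being the case $Q=0$. We show that every closed curve evolves smoothly for all time if and only if $Q$ is nonnegative or negative definite. For every other $Q$ we construct solutions of arbitrary length and winding number that reach infinity in finite time. Using function theory on the elliptic curve of spectral parameters, we also show that all closed solutions are almost periodic in time when $Q$ is positive definite.
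\end{abstract}

\section{Introduction}

Pinkall \cite{P} observed in 1995 that closed star-shaped curves in the centro-affine plane carry a symplectic form, and that the Hamiltonian flow of the total curvature makes the curvature evolve by KdV. Calini, Ivey and Mar\'i-Beffa \cite{CIM} identified the projectivization of this flow with the Schwarzian KdV equation, and built closed solutions, defined for all time, from periodic finite-gap potentials. Terng and Wu \cite{TW} later solved the Cauchy problem for an arbitrary smooth closed curve. (For further Hamiltonian structures, B\"acklund transformations and space curves, see \cite{FK}, \cite{T} and \cite{CIM2}, respectively.) The solutions in \cite{CIM,TW} are obtained by first solving KdV, whose smooth periodic solutions are global and almost periodic in time \cite{MT}.

The Schwarzian KdV equation is the case $P=0$ of the Krichever--Novikov equation \cite{KN}, which we normalize as
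\begin{equation}\label{KN}
u_t=-\tfrac12\mathcal S(u)\,u'-\frac{3P(u)}{u'},\qquad
\mathcal S(u)=\frac{u'''}{u'}-\frac32\Big(\frac{u''}{u'}\Big)^2 ,
\end{equation}
where $P$ is a polynomial of degree at most four. For generic $P$ no differential substitution connects \eqref{KN} with KdV \cite{SSY}, so the approach just described is unavailable. The equation is known to have a Hamiltonian structure \cite{So}, a B\"acklund transformation \cite{A}, a Lax pair of Landau--Lifshitz type \cite{IM} and algebro-geometric solutions \cite{N}. To our knowledge, however, it has not been determined for which real $P$ its periodic solutions exist for all time.

In this article we answer that question. We realize \eqref{KN} as a Hamiltonian flow for Pinkall's symplectic form, depending on the binary quartic $Q$ with $Q(1,u)=P(u)$. We show that the flow is complete on closed curves exactly when $Q\ge0$ or $Q$ is negative definite, and that the curvature and all its derivatives then stay bounded. In the remaining cases we construct singular solutions and find their blow-up rate. If $Q$ has exactly two real roots, both simple, we show that no closed solution is global. Finally, if $Q$ is positive definite, we show that every closed solution is almost periodic. These results are collected in Theorem~\ref{main}.

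The main tool is the Lax pair. For $Q\ge0$ a conserved integral gives the basic estimate, but for negative definite $Q$ its terms have competing signs. In that case we use instead an interval of spectral parameters on which the monodromy is unitary, and carry the resulting bound to infinity with a product formula like those for Hill's operator \cite{MT}. Singular solutions come from applying Adler's B\"acklund transformation \cite{A} to smooth ones. Almost periodicity follows from a Liouville argument; as in \cite{SY}, we work with analytic functions on the complement of the spectrum, but we need no Abel map.

The Hamiltonian structure, Lax pair, conservation laws and B\"acklund transformation are known in other coordinates. We derive the centro-affine versions because the estimates depend on their exact form.

\section{An Anisotropic Version of Pinkall's Flow}

A smooth curve $\gamma:\R\to\R^2$ is \emph{star-shaped} if $\det(\gamma,\gamma')\neq0$. We always take the parameter $x$ to be centro-affine arclength, so that
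\[
\det(\gamma,\gamma')=1,\qquad \gamma''=-p\gamma ,
\]
where $p$ is the \emph{centro-affine curvature}. The moving frame is $\rho=(\gamma,\gamma')\in\SL(2,\R)$. With $e_\theta=(\cos\theta,\sin\theta)^T$ we can write $\gamma=(\theta')^{-1/2}e_\theta$.

For $L>0$ and an integer $d\ge1$, let $\M_{L,d}$ be the set of such curves with $\theta(x+L)=\theta(x)+d\pi$. For even $d$ these are the closed curves of length $L$ and winding number $d/2$. For odd $d$ they are centrally symmetric and close up after length $2L$. Their projectivizations are the regular maps $\R/L\mathbb Z\to\RP^1$ of degree $d$. We write $\oint$ for the integral in $x$ over a period.

\subsection{Hamiltonian form and projectivization}

Fix a real binary quartic form $Q$, and put
\[
A=Q(\gamma),\qquad q(\theta)=Q(e_\theta).
\]
A \emph{real root} of $Q$ is a line in $\R^2$ on which $Q$ vanishes. Every arclength-preserving variation of $\gamma$ has the form $X_r=-\frac12r'\gamma+r\gamma'$, where $r=\det(\gamma,X_r)$. If $\gamma_t=X_r$, then
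\begin{equation}\label{var}
p_t=\tfrac12r'''+2pr'+p'r,\qquad A_t=rA'-2r'A .
\end{equation}
The flow we study is
\begin{equation}\label{flow}
\gamma_t=-\tfrac12r'\gamma+r\gamma',\qquad r=-(p+3A).
\end{equation}
It reduces to Pinkall's flow when $Q=0$. A change of coordinates in $\SL(2,\R)$ only replaces $Q$ by an equivalent form.

\begin{prop}
The flow \eqref{flow} is Hamiltonian for Pinkall's form $\omega(X,Y)=\oint\det(X,Y)$, with Hamiltonian $H=\oint(p-A)$. The projectivization $u=\gamma_2/\gamma_1$ satisfies \eqref{KN} with $P(u)=Q(1,u)$.
\end{prop}
\begin{proof}
We have $\omega(X_f,X_r)=\oint fr'$, while \eqref{var} gives $\rd H(X_f)=-\oint f(p+3A)'$. As shown in \cite{CIM}, $u'=\gamma_1^{-2}$, $p=\frac12\mathcal S(u)$ and $u_t=ru'$. It remains to note that $A=P(u)/(u')^2$.
\end{proof}

\subsection{The Cauchy problem}

\begin{prop}\label{local}
Each curve in $\M_{L,d}$ is the initial value of a unique maximal smooth solution of \eqref{flow} in $\M_{L,d}$. The solution can be continued as long as $v=\log\theta'$ stays bounded in $H^3$.
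\end{prop}
\begin{proof}
The flow is equivalent to $\theta_t=r\theta'$, where
\[
r=-\tfrac12v''+\tfrac14(v')^2-e^{2v}-3q(\theta)e^{-2v}.
\]
Take as unknowns the periodic function $v$ and the number $\theta(0)$, and define $\theta=\theta(0)+d\pi\int_0^xe^v/\oint e^v$. The equations are $\theta(0)_t=(re^v)|_{x=0}$ and
\[
v_t=r'+rv'=-\tfrac12v'''+\big(\tfrac14(v')^2-3e^{2v}+3q(\theta)e^{-2v}\big)v'-3\,(q(\theta))'e^{-2v}.
\]
They conserve $\oint e^v=d\pi$, so their solutions satisfy $\theta'=e^v$ and $\theta_t=r\theta'$.

The third-order term is skew-adjoint, the remainder is a scalar expression of first order, and $(q(\theta))'$ is as regular as $v$. Integration by parts therefore gives
\[
\tfrac{\rd}{\rd t}\|v\|_{H^s}^2\le C_s(\|v\|_{H^3})\,(1+\|v\|_{H^s}^2),\qquad s\ge3,
\]
and a linear $H^3$ estimate for the difference of two smooth solutions. The assertions follow by the usual energy method \cite{K}.
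\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $Q$ be a real binary quartic form, $L>0$ and $d\ge1$.
\begin{enumerate}
\item[(i)] If $Q\ge0$, or if $Q$ is negative definite, every solution of \eqref{flow} in $\M_{L,d}$ exists for all $t\in\R$, and each $x$-derivative of $p$ is bounded uniformly in $(x,t)$. If $Q$ is definite, the orbit is precompact in $\M_{L,d}$ for the $C^\infty$ topology.
\item[(ii)] For every other $Q$ there is a solution in $\M_{L,d}$, defined on a finite interval $[0,T)$, with
\[
c\,(T-t)^{-m}\le\max_x|\gamma(x,t)|^2\le C\,(T-t)^{-m},\qquad c>0,
\]
where $m$ is the multiplicity of a real root of $Q$. If $Q$ has exactly two real roots, both simple, then every solution breaks down in both time directions.
\item[(iii)] If $Q$ is positive definite, every solution is an almost periodic function of $t$ with values in $C^\infty$.
\end{enumerate}
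\end{thm}

The three parts are proved in \S\ref{global}, \S\ref{blowup} and \S\ref{ap}. The quartics in (ii) are those that have a real root and also take a negative value.

\section{Lax Pair and Conservation Laws}

In this section we write the Lax pair of \eqref{flow} in the manner of the Landau--Lifshitz equation (see \cite{Sk,IM}), with a nilpotent spin, and extract the conserved integrals that we need.

\subsection{The Lax pair}

Give $\sltwo$ the form $\ip XY=\tr(XY)$. For a vector $\xi$, let $N_\xi$ be the nilpotent matrix $\xi_1\mapsto\det(\xi,\xi_1)\xi$. Then
\[
\ip Y{N_\xi}=\det(\xi,Y\xi),\qquad \ip{N_\xi}{N_{\xi_1}}=-\det(\xi,\xi_1)^2 .
\]
Put $N=N_\gamma$. In the frame $\rho$, the matrices $N$, $N'$ and $N''+2pN=2N_{\gamma'}$ are
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&0\\-2&0\end{pmatrix}.
\]
Hence $N'''=-4pN'-2p'N$, and for every $Y\in\sltwo$
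\begin{align}
[N,Y]&=\ip Y{N'}N-\ip YN N',\label{id1}\\
\ip YY&=\tfrac12\ip Y{N'}^2-\ip YN\ip Y{N''+2pN}.\label{id2}
\end{align}

The entries of $N_\xi$ span the quadratic forms in $\xi$. So there is a symmetric operator $K$ on $\sltwo$, unique up to adding a scalar, with $\ip{KN_\xi}{N_\xi}=2Q(\xi)$. The spectral parameter will be a symmetric operator $J$, possibly complex, such that $J^2-K$ is scalar. Let $J^\sharp$ be its adjugate.

\begin{prop}\label{lax}
If $\gamma$ solves \eqref{flow}, the system $\Psi'=U\Psi$, $\Psi_t=V\Psi$ is compatible, where
\[
U=JN,\qquad V=JW+2J^\sharp N,\qquad W=N''+(3p+A)N .
\]
\end{prop}
\begin{proof}
Since $\ip{[X,Y]}Z$ is a volume form, $[JX,JY]=J^\sharp[X,Y]$. For invertible $J$, and so by continuity for all $J$, this gives
\[
J[J^2N,N]=JJ^\sharp[JN,J^{-1}N]=[JN,J^\sharp N].
\]
By \eqref{id1}, $[N,W]=2N'$ and $[N,KN]=A'N-2AN'$. Thus $V'-[U,V]=J(W'+2[N,KN])$. Finally,
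\begin{equation}\label{Nt}
W'+2(A'N-2AN')=rN'-r'N=N_t ,
\end{equation}
so $U_t=V'-[U,V]$.
\end{proof}

For large $\lambda$ we may take
\begin{equation}\label{Jl}
J=\lambda(1+K/\lambda^2)^{1/2}=\lambda+\frac K{2\lambda}+\cdots,\quad
J^\sharp=\lambda^2+\tfrac12(\tr K-K)+\cdots .
\end{equation}
Setting $\Psi=\rho\Phi$ turns the Lax pair into
\begin{equation}\label{frame}
\Phi'=\begin{pmatrix}\alpha&\beta\\-\eta&-\alpha\end{pmatrix}\Phi,\qquad \Phi_t=B\Phi .
\end{equation}
Because the $(2,1)$ entry of $\rho^{-1}Y\rho$ is $\ip YN$, we find
\begin{equation}\label{entries}
\begin{gathered}
\alpha=O(\lambda^{-1}),\qquad \beta=\lambda+p+O(\lambda^{-1}),\qquad \eta=1-A/\lambda+O(\lambda^{-3}),\\
B_{21}=-2\lambda+p+A+O(\lambda^{-1}),\qquad B_{22}=O(1).
\end{gathered}
\end{equation}
The ratio $y=\Phi_1/\Phi_2$ satisfies
\begin{equation}\label{ric}
y'=\beta+2\alpha y+\eta y^2 .
\end{equation}
With $\lambda=-\kappa^2$, this has a unique formal solution $y=\kappa-\frac{p+A}{2\kappa}+\cdots$.

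\subsection{Conserved integrals}

\begin{prop}\label{Hs}
For each $s\ge1$ the flow conserves an integral
\[
H_s=\oint (p^{(s)})^2+c_s\,p^{(s)}A^{(s)}+c_s'\,(A^{(s)})^2+R_s .
\]
Here $c_s,c_s'$ are constants and $R_s$ is a differential polynomial in $p$ and $A$. Each monomial of $R_s$ has at most $2s-2$ derivatives in all, and at most $s-1$ on any factor. The polynomial $R_1$ is cubic.
\end{prop}
\begin{proof}
Give $p,A,\lambda$ weight two and $\partial_x$ weight one. Choose $K$ traceless, which means $\ip{KN'}{N'}=4\ip{KN}{N_{\gamma'}}$. Differentiating $\ip{KN}N=2A$ repeatedly then expresses the six products $\ip{KX}Y$, for $X,Y\in\{N,N',N_{\gamma'}\}$, as differential polynomials in $p$ and $A$. They are linear in $A$ and homogeneous of weights $2,3,4,4,5,6$. Hence $\alpha,\beta,\eta$ have weights $1,2,0$, and the coefficient $\chi_j$ of $\kappa^{-j}$ in the formal series $\chi=\eta y+\alpha$ is a differential polynomial of weight $j+1$.

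By compatibility, $z=y_t-B_{12}-2B_{11}y+B_{21}y^2$ satisfies $z'=2\chi z$. Since $\chi=\kappa+\cdots$, comparing leading terms gives $z=0$. Compatibility now yields $\chi_t=-(B_{21}y+B_{22})'$, so each $\oint\chi_j$ is conserved.

When $A=0$, equation \eqref{ric} reads $y'=p-\kappa^2+y^2$. The part of $\oint y$ quadratic in $p$ is then $-\frac1{2\kappa}\oint\big((2\kappa-\partial_x)^{-1}p\big)^2$. So $\oint\chi_{2s+3}$ contains $\oint(p^{(s)})^2$ with a nonzero coefficient. Its linear terms integrate to zero, and by weight its terms of degree three or more have at most $2s-2$ derivatives. Integration by parts gives the stated form.
\end{proof}

We need one lower integral explicitly. If $b$ is a quadratic form, its value along $\gamma$ satisfies
\begin{equation}\label{beq}
b'''+4pb'+2p'b=0,\qquad 2bb''-(b')^2+4pb^2=4\det b .
\end{equation}

\begin{prop}\label{I}
The flow conserves $I=\oint\big(p^2+\frac{10}3pA+A^2\big)$.
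\end{prop}
\begin{proof}
Substituting \eqref{var} and integrating by parts gives
\[
I_t=-\tfrac43\oint\big(pA'''+8p^2A'\big).
\]
The right side is linear in $Q$, and squares of quadratic forms span the quartics. So it suffices to show that it vanishes when $A=b^2$. Multiply the first equation in \eqref{beq} by $b''$, integrate, and use the second; this gives $\oint p'(b')^2=2\oint p^2A'$. Since $A''=3(b')^2-4pA+4\det b$, we get $\oint pA'''=-\oint p'A''=-8\oint p^2A'$.
\end{proof}

\section{Global Solutions}\label{global}

We first reduce Theorem~\ref{main}(i) to a bound on $A$, and then prove that bound in each of the two cases.

\subsection{A continuation criterion}

\begin{prop}\label{crit}
If $A$ is bounded along a maximal solution, then the solution is global and each $x$-derivative of $p$ is bounded. If also $Q$ is definite, the orbit is precompact.
\end{prop}
\begin{proof}
By Proposition~\ref{I}, $p$ is bounded in $L^2$. Write $\gamma=\rho(0,t)(y_1,y_2)^T$, where $y_1,y_2$ is the standard basis of solutions of $y''=-py$. Then $A=\tilde Q(y_1,y_2)$ with $\tilde Q=Q\circ\rho(0,t)$. On an interval $[0,\epsilon]$ independent of $t$ we have $\frac12\le y_1\le2$, so $y_2/y_1$ takes all values in $[0,\epsilon/4]$. The polynomial $\tilde Q(1,\cdot)$ is bounded on this fixed interval, and hence has bounded coefficients. Consequently, $A$ is bounded in $H^{s+1}$ whenever $p$ is bounded in $H^{s-1}$.

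Suppose $p$ is bounded in $H^{s-1}$. If $s\ge2$, then $\oint R_s$ is bounded, since at most two factors of a monomial carry $s-1$ derivatives and the others are bounded pointwise. If $s=1$, then $|\oint R_1|\le C(1+\|p'\|_{L^2}^{1/2})$. In both cases conservation of $H_s$ bounds $p$ in $H^s$. By induction, $p$ and $A$ are bounded in every $H^s$.

Now $\rho^{-1}\rho'$ and $\rho^{-1}\rho_t$ are bounded, so $\rho$ grows at most exponentially in $t$. As $|\gamma|\ge1/|\gamma'|$, the function $v=-2\log|\gamma|$ is bounded in $H^3$ on bounded time intervals, and Proposition~\ref{local} applies. If $Q$ is definite, then $|\gamma|^4\le C|A|$, and the equation $\gamma''=-p\gamma$ bounds all derivatives of $\gamma$.
\end{proof}

\begin{prop}
If $Q\ge0$, then $A$ is bounded along every solution.
\end{prop}
\begin{proof}
Write $Q=b_1^2+b_2^2$ with real quadratic forms $b_j$. By \eqref{beq}, $\oint pb_j^2=\frac34\oint(b_j')^2+L\det b_j$. Therefore
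\[
I=\oint\Big(p^2+\tfrac52(b_1')^2+\tfrac52(b_2')^2+A^2\Big)+\text{const},
\]
which bounds $b_1$ and $b_2$ in $H^1$.
\end{proof}

\subsection{The monodromy for a definite quartic}\label{mono}

In the rest of this section, and in \S\ref{ap}, $Q$ is definite and $\gamma$ is $L$-periodic (we double $L$ if $d$ is odd). Write $N=\sum S_j\sigma_j$, where
\[
\sigma_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
so that
\[
S_0=\tfrac12|\gamma|^2,\qquad S_1=-\gamma_1\gamma_2,\qquad S_2=\tfrac12(\gamma_1^2-\gamma_2^2),\qquad S_0^2=S_1^2+S_2^2 .
\]
The quartic $Q$ is a product of two definite quadratic forms. Diagonalizing them simultaneously and rescaling the axes, we may assume that $Q=a_1S_1^2+a_2S_2^2$ with $a_1a_2>0$. We take $K=\diag(0,a_1,a_2)$ and $J=\diag(w_0,w_1,w_2)$, where $w$ lies on the curve
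\[
E=\{w\in\C^3:\ w_1^2-a_1=w_2^2-a_2=w_0^2\}.
\]
This is an affine elliptic curve if $a_1\ne a_2$, and a union of two intersecting conics otherwise.

Let $M(w)$ be the monodromy matrix of $\Psi'=U\Psi$ from $x$ to $x+L$, and put
\[
\Delta=\tr M,\qquad Y=M-\tfrac12\Delta=\textstyle\sum f_j\sigma_j,\qquad D=\tfrac14\Delta^2-1 .
\]
These are entire in $w$, and $Y^2=D=f_1^2+f_2^2-f_0^2$. By Proposition~\ref{lax}, $\Delta$ is independent of $(x,t)$ on $E$.

Changing the signs of the two coordinates other than $w_j$ conjugates $U$, $V$ and $M$ by the orthogonal matrix $\sigma_j$. These symmetries permute the four ends of $E$ transitively. On one end, $w=w(\lambda)$ is given by \eqref{Jl}. There, set $\lambda=k^2$ and $\Lambda=\diag(k,1)$. By \eqref{entries}, conjugation by $\Lambda$ turns the first matrix in \eqref{frame} into $k\sigma_0+O(1/k)$. Gronwall's inequality then gives
\begin{equation}\label{asym}
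\Lambda^{-1}\rho^{-1}M\rho\Lambda=\cos kL+\sigma_0\sin kL+O\big(|k|^{-1}e^{L|\Im k|}\big),
\end{equation}
uniformly on precompact sets of curves. In particular,
\begin{equation}\label{asym2}
\Delta=2\cos kL+O\big(|k|^{-1}e^{L|\Im k|}\big),\qquad Y=k\sin(kL)\,N+O\big(e^{L|\Im k|}\big).
\end{equation}

\subsection{Negative definite quartics}

\begin{prop}
If $a_1,a_2<0$, then $|\gamma|$, and hence $A$, is bounded along every solution.
\end{prop}
\begin{proof}
The function $f_0(w)f_0(-w)$ is unchanged by every change of signs of the $w_j$. On $E$ it is therefore an entire function $F$ of $\zeta=w_0^2$, depending on $(x,t)$. Writing $f(\lambda)=f_0(w(\lambda))$, we have $F(\lambda^2)=f(\lambda)f(-\lambda)$. By \eqref{asym2}, $F$ has order at most $1/4$.

Let $a=\min|a_j|$. For $0\le\zeta\le a$, the coordinate $w_0$ is real and $w_1,w_2$ are imaginary. Then $U$ is skew-Hermitian and $M$ is unitary, so
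\begin{equation}\label{unit}
|F|\le1\quad\text{on }[0,a].
\end{equation}

We next locate zeros of $F$. Let $\nu_j=((j+\frac12)\pi/L)^2$. By \eqref{asym2}, we can fix $j_0$ with $\nu_{j_0}^2>2\max|a_i|$ such that, for $j\ge j_0$, we have $|\Delta(\nu_j)|<2$ and $(-1)^jf(\nu_j)>0$ at $(x,t)=(0,0)$. For real $\lambda\ge\nu_{j_0}$ the matrix $M$ is real, so $f^2\ge1-\frac14\Delta^2$. Thus $f(\nu_j)$ keeps its sign for all $(x,t)$.

It follows that for $j>j_0$ there is a zero $\lambda_j\in(\nu_{j-1},\nu_j)$ of $f$, and that $|\Delta(\lambda_j)|\ge2$. Applying \eqref{asym2} to the \emph{initial} curve gives $\sin^2(L\sqrt{\lambda_j})\le C/j$. Hence
\begin{equation}\label{zeros}
|\lambda_j/\lambda_j^0-1|\le Cj^{-3/2},\qquad \lambda_j^0=(j\pi/L)^2,
\end{equation}
with $C$ independent of $(x,t)$.

Let $\Pi(\zeta)=\prod_{j>j_0}(1-\zeta/\lambda_j^2)$, and let $\Pi^0$ be the same product formed with the $\lambda_j^0$. For $\zeta\le0$, the ratio of corresponding factors lies between $1$ and $(\lambda_j^0/\lambda_j)^2$. By \eqref{zeros}, $\Pi/\Pi^0$ then lies between two positive constants independent of $(x,t)$. As $\zeta=k^4\to-\infty$, the estimate \eqref{asym2} and Euler's product for the sine give
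\[
|F|\sim S_0^2\,|k^2\sin kL\,\sinh kL|,\qquad
|\Pi^0|\sim c\,\frac{|\sin kL\,\sinh kL|}{|k|^2\,|\zeta|^{j_0}},
\]
where $c>0$ depends only on $L$ and $j_0$. So the entire function $F/\Pi$, which has order at most $1/4$, is comparable in modulus to $S_0^2|\zeta|^{j_0+1}$ far out on the negative axis.

An entire function of order less than $1/2$ that is bounded on a ray is constant \cite{Le}. Subtracting a Taylor polynomial and dividing by $\zeta^{j_0+1}$, we conclude that $F/\Pi$ is a polynomial of degree $j_0+1$. Its leading coefficient has modulus at least $c'S_0^2$, with $c'>0$ independent of $(x,t)$.

On $[0,a]$ the product $\Pi$ has a uniform positive lower bound, so by \eqref{unit} this polynomial is uniformly bounded there. Since its degree is fixed, its coefficients are uniformly bounded. Hence so is $S_0=\frac12|\gamma|^2$.
\end{proof}

This completes the proof of Theorem~\ref{main}(i).

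\section{Finite-Time Blow-up}\label{blowup}

In this section we build a curve from an eigenfunction of the Lax pair of a smooth solution. The eigenfunction stays smooth, but the curve escapes to infinity when the Wronskian used to normalize it acquires a zero.

\subsection{The B\"acklund transformation}

Let $\gamma$ solve \eqref{flow}, let $J$ be real, and let $\Psi$ be a real vector solution of the Lax pair. Put $Z=N_\Psi$ and
\[
h=\det(\Psi,\Psi')=\ip{JN}Z,\qquad \ell_1=\ip{JN''}Z,\qquad \ell_2=\ip{J^\sharp N}Z .
\]
We have $Z'=[U,Z]$ and $[U,U']=2J^\sharp N$. Using these, together with \eqref{id2} for $Y=JZ$, we obtain
\begin{gather}
h'=\ip{JN'}Z,\qquad h''=\ell_1-2\ell_2,\qquad
\det(\Psi,\Psi_t)=\ell_1+2\ell_2+(3p+A)h,\label{h1}\\
2Q(\Psi)=\tfrac12(h')^2-h(\ell_1+2ph).\label{h2}
\end{gather}
The following is Adler's transformation \cite{A} in homogeneous coordinates.

\begin{prop}\label{BT}
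Wherever $h>0$, the curve $\delta=\Psi/\sqrt h$ is parametrized by arclength and solves \eqref{flow}.
\end{prop}
\begin{proof}
Clearly $\det(\delta,\delta')=1$. Since $U^2=A$, we have $\Psi''=(U'+A)\Psi$, and so $\det(\Psi',\Psi'')=-\ell_2-Ah$. The curvature of $\delta$ is therefore
\[
\tilde p=\frac{h''}{2h}-\frac{3(h')^2}{4h^2}-\frac{\ell_2}h-A .
\]
By \eqref{h1} and \eqref{h2},
\[
\tilde p+3Q(\delta)=-\frac{\ell_1+2\ell_2}h-3p-A=-\det(\delta,\delta_t).\qedhere
\]
\end{proof}

\subsection{Constructing singular solutions}

Suppose $Q$ has a real root and takes a negative value. Choose a zero $\varphi_0$ of $q$, of multiplicity $m$, such that $q<0$ immediately to the left of $\varphi_0$.

\begin{lem}\label{seed}
Given $L$ and $d$, there are a real $J$, a curve $\gamma\in\M_{L,d+1}$ and a real solution of $\Psi'=U\Psi$ with the following properties.
\begin{enumerate}
\item[(a)] The polar angle $\varphi$ of $\Psi$ satisfies $\varphi(0)=\varphi_0$ and $\varphi(x+L)=\varphi(x)+d\pi$.
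\item[(b)] $JZ=-N$ at $x=0$, and $h>0$ for $x\notin L\mathbb Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $J$ as in \eqref{Jl}, with $\lambda=-\kappa^2$ and $\kappa$ large. The angles of $\gamma$ and $\Psi$ are related by $\theta'\varphi'=\Theta(\theta,\varphi)$, where
\[
\Theta(\theta,\varphi)=\ip{JN_{e_\theta}}{N_{e_\varphi}}=\kappa^2\sin^2(\theta-\varphi)+O(\kappa^{-2}),
\]
and $h$ has the sign of $\Theta$. Since $q(\varphi_0)=0$, the matrix $-JN_{e_{\varphi_0}}$ is nilpotent. It is also close to $\kappa^2N_{e_{\varphi_0}}$, so it equals $cN_{e_{\theta_0}}$ with $c>0$ and $\theta_0=\varphi_0+O(\kappa^{-4})$. Thus $\Theta(\theta,\varphi_0)=c\sin^2(\theta-\theta_0)$.

We construct a graph $\varphi=g(\theta)$ with $g(\theta+(d+1)\pi)=g(\theta)+d\pi$, and parametrize it by $\rd x=(g_\theta/\Theta)^{1/2}\,\rd\theta$. On $|\theta-\theta_0|\le\pi/4$, let $g$ solve
\[
g_\theta=\epsilon^2\,\Theta(\theta,g),\qquad g(\theta_0)=\varphi_0 ,
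\]
so that $\rd x=\epsilon\,\rd\theta$. The function $\Theta(\theta,g(\theta))$ vanishes together with its derivative at $\theta_0$, and tends to $c\sin^2(\theta-\theta_0)$ in $C^2$ as $\epsilon\to0$. For small $\epsilon$ it is therefore positive on this interval except at $\theta_0$.

The rest of a period is an interval of length $(d+\frac12)\pi$, over which $\theta-g$ must pass from about $\pi/4$ to about $3\pi/4$. Consider the smooth continuations of $g$ over this interval with
\[
g_\theta>0,\qquad \kappa^{-3/2}\le\theta-g\le\pi-\kappa^{-3/2}.
\]
They form a convex set, and $\Theta>0$ along each of them.

One continuation has $\pi/8\le\theta-g\le7\pi/8$. By the Cauchy--Schwarz inequality, its period in $x$ is at most $\pi\epsilon/2+C/\kappa$. Since $(d+\frac12)\pi>1+3\pi/4$, another has $\theta-g=\kappa^{-3/2}$ on an interval of length one. Its period is at least $(\kappa/2)^{1/2}$. For large $\kappa$ and small $\epsilon$, some convex combination of the two has period $L$.

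The resulting function $\theta(x)$, with $\theta(0)=\theta_0$, defines $\gamma$, and $\varphi=g(\theta)$ is the angle of a solution $\Psi$. Rescaling $\Psi$ gives $JZ=-N$ at $x=0$.
\end{proof}

\begin{prop}
There is a solution $\delta$ of \eqref{flow} in $\M_{L,d}$, defined for small $t<0$, such that $\max_x|\delta|^2$ is comparable to $|t|^{-m}$.
\end{prop}
\begin{proof}
Evolve the curve of Lemma~\ref{seed} for small $|t|$ by Proposition~\ref{local}, and evolve $\Psi$ by the Lax pair. Since $U$ and $V$ are $L$-periodic, the relation $\Psi(x+L)=\mu\Psi(x)$, which holds at $t=0$ for some real $\mu$, holds for all $t$.

At $(x,t)=(0,0)$ we have $JZ=-N$. Hence $h=h'=0$, $\ell_1=2$, and $\ell_2=-\det J\,\ip ZZ=0$. By \eqref{h1},
\[
h''=\det(\Psi,\Psi_t)=2
\]
there. For small $|t|$, the minimum of $h$ on $[-L/2,L/2]$ is thus attained at a point $x(t)$ depending smoothly on $t$, with $x(0)=0$. At this point \eqref{h2} gives $h=-(1+o(1))\,Q(\Psi)$. Since $\varphi'=0$ at $(0,0)$,
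\[
\varphi(x(t),t)=\varphi_0+\frac{2t}{|\Psi(0,0)|^2}+O(t^2).
\]
By the choice of $\varphi_0$, the minimum of $h$ is positive and comparable to $|t|^m$ for small $t<0$. So $\delta=\Psi/\sqrt h$ lies in $\M_{L,d}$, solves \eqref{flow} by Proposition~\ref{BT}, and has the stated growth.
\end{proof}

\subsection{Quartics with two simple real roots}

\begin{prop}
If $Q$ has exactly two real roots, both simple, then the lifespan of a solution in $\M_{L,d}$ is at most a constant depending only on $Q$, $L$ and $d$.
\end{prop}
\begin{proof}
Diagonalizing the two real quadratic factors simultaneously, we may assume $Q=-c_1\gamma_1^4+c_2\gamma_1^2\gamma_2^2+c_3\gamma_2^4$ with $c_1,c_3>0$. Let $b=\gamma_1\gamma_2$ and $\Gamma=\oint b$. From \eqref{Nt}, Euler's identity and $\det(\gamma,\gamma')=1$,
\[
\Gamma_t=\oint(2A'b-4Ab')=\oint\big(\gamma_2\,\partial_2Q-\gamma_1\,\partial_1Q\big)=4\oint\big(c_1\gamma_1^4+c_3\gamma_2^4\big).
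\]
The right side is at least $c\,(\oint|\gamma|^2)^2$ for some $c>0$. Moreover, $\oint|\gamma|^2\ge2|\Gamma|$, and $\oint|\gamma|^2=\oint1/\theta'\ge L^2/(d\pi)$. Thus $\Gamma_t\ge c'(1+\Gamma^2)$ with $c'>0$, and the lifespan is at most $\pi/c'$.
\end{proof}

This completes the proof of Theorem~\ref{main}(ii).

\section{Almost Periodicity}\label{ap}

We return to the notation of \S\ref{mono}, now with $a_1,a_2>0$. The \emph{spectrum} is the set $\Sigma=\{w\in E:\Delta(w)\in[-2,2]\}$.

\subsection{The spectrum}

\begin{lem}\label{spec}
All points of $\Sigma$ are real. At a zero of $D$ on $E$, either the zero is simple and $Y\ne0$, or it is double and $Y=0$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the cone of real matrices $X=\sum X_j\sigma_j$ with $X_0>(X_1^2+X_2^2)^{1/2}$. It is convex and invariant under conjugation by $\SL(2,\R)$. For $X\in\mathcal C$, the Hermitian form $\det(\bar\Psi,X\Psi)$ is negative definite.

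Suppose $\Im w_0\neq0$. The equations $w_j^2=w_0^2+a_j$ give $|\Im w_j|<|\Im w_0|$ for $j=1,2$, so $\pm\Im U\in\mathcal C$ with a fixed sign. For a nonzero solution of $\Psi'=U\Psi$,
\[
\det(\bar\Psi,\Psi)'=2\ri\det\big(\bar\Psi,(\Im U)\Psi\big),
\]
so $\det(\bar\Psi,\Psi)$ is not periodic. Hence $M$ has no eigenvalue of modulus one, and $w\notin\Sigma$.

At a real point, $w_0$ is a local coordinate and $|\rd w_j/\rd w_0|<1$ for $j=1,2$. So $\rd U/\rd w_0\in\mathcal C$. By variation of parameters, $\rd M/\rd w_0=MX$ with $X\in\mathcal C$. Suppose $D=0$ at this point. If $Y\neq0$, then $Y$ is nilpotent and $\rd\Delta/\rd w_0=\ip YX\ne0$. If $Y=0$, then $\rd Y/\rd w_0=\pm X$ is invertible, so $D=-\det Y$ vanishes to order exactly two.
\end{proof}

\subsection{Comparing two pieces of an orbit}

Write $\gamma(t)$ for the curve at time $t$. By Theorem~\ref{main}(i) the orbit is precompact, and all curves in its closure have the same $\Delta$.

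\begin{prop}\label{compare}
Suppose $\gamma(t_n)$ and $\gamma(\hat t_n)$ have the same limit, and that $\gamma(t_n+\tau_n)\to\xi$ and $\gamma(\hat t_n+\tau_n)\to\hat\xi$ for some real sequence $\tau_n$. Then $\xi=\pm\hat\xi$.
\end{prop}
\begin{proof}
Fix $x$. Let $Y_n$ be the value of $Y$ at time $t_n$, and let $T_n$ be the propagator of $\Psi_t=V\Psi$ from $t_n$ to $t_n+\tau_n$. Then $T_nY_nT_n^{-1}$ is the value of $Y$ at time $t_n+\tau_n$. Define $\hat Y_n$ and $\hat T_n$ in the same way from $\hat t_n$, and put
\[
G_n=\tfrac12\,T_n\big(1+Y_n\hat Y_n/D\big)\hat T_n^{-1}.
\]
Then $D^2G_n$ is holomorphic on $E$. From $Y^2=D$ we get
\begin{equation}\label{inter}
(T_nY_nT_n^{-1})\,G_n=G_n\,(\hat T_n\hat Y_n\hat T_n^{-1}),\qquad
\det G_n=\frac12+\frac{\ip{Y_n}{\hat Y_n}}{4D}.
\end{equation}
Since $Y_n$ and $\hat Y_n$ have the same limit, $\det G_n\to1$ wherever $D\ne0$. We will show that a subsequence of $G_n$ tends to a scalar matrix.

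\medskip\noindent
1. \emph{A uniform bound on the spectrum.} At a point of $\Sigma$ where $D\neq0$, the matrices $Y$ and $T_n$ are real. We can write $Y=\pm|D|^{1/2}g\sigma_0g^{-1}$ with $g\in\SL(2,\R)$, and then $\|g\|^2=\|Y\|\,|D|^{-1/2}$. The centralizer of $\sigma_0$ in $\SL(2,\R)$ consists of rotations, so
\[
\|T_n\|^2\le\|Y_n\|\,\|T_nY_nT_n^{-1}\|/|D| ,
\]
and similarly for $\hat T_n$. By \eqref{asym2}, $\|Y\|^2\le C(1+|w_0|)$ on $\Sigma$, uniformly along the orbit. Therefore
\begin{equation}\label{onspec}
\|D^2G_n\|\le C(1+|w_0|^2)\quad\text{on }\Sigma,
\end{equation}
with $C$ independent of $n$. (At the zeros of $D$ the left side vanishes.)

\medskip\noindent
2. \emph{A bound on rays, for fixed $n$.} Let $\lambda=-\kappa^2$ tend to infinity along a ray other than the positive axis, so that $\Re\kappa\ge c|\kappa|$. On periodic functions, $\partial_x\mp2\kappa$ has an inverse of sup norm $O(1/|\kappa|)$. Also, $\pm(\kappa-\frac{p+A}{2\kappa})$ solves \eqref{ric} up to an error $O(1/\kappa)$. The contraction principle then gives periodic solutions
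\[
y_\pm=\pm\Big(\kappa-\frac{p+A}{2\kappa}\Big)+O(\kappa^{-2}),
\]
uniformly along the orbit. The vectors $\rho\,(y_\pm,1)^T$ are eigenvectors of $M$, with eigenvalues $e^{\mp\kappa L+o(1)}$. By \eqref{entries},
\[
B_{21}y_\pm+B_{22}=\pm2\kappa^3+O(1).
\]
So $T_n$ and $\hat T_n$ each carry these eigenvectors to the corresponding ones at the final time, multiplied by a factor $\exp(\pm2\kappa^3\tau_n+O(|\tau_n|))$.

Let $P_\pm$ and $\hat P_\pm$ be the eigenprojections of $Y_n$ and $\hat Y_n$; they are $O(\kappa)$. We have $G_n=\sum_\pm T_nP_\pm\hat P_\pm\hat T_n^{-1}$, and the factors $e^{\pm2\kappa^3\tau_n}$ cancel in each term. Hence $G_n=O(\lambda)$ on the ray, with a constant depending on $n$ and on the ray.

\medskip\noindent
3. \emph{Passing to the limit.} Let $\mu$ be the eigenvalue of $M$ of larger modulus. Then $|D|\le|\mu|^2$, and $\log|\mu|$ is continuous, harmonic off $\Sigma$, and zero on $\Sigma$. Fix a large $R$. By \eqref{onspec}, for a large constant $C$ independent of $n$, the function
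\[
\max\Big(\log C,\ \log\frac{\|D^2G_n\|}{|\mu|^4|\lambda|^2}\Big)
\]
is subharmonic for $|\lambda|>R$. It is $O(|\lambda|^2)$, because $V$ is quadratic in $w$, and it is bounded on the rays of step 2. The Phragm\'en--Lindel\"of principle, applied in sectors of opening less than $\pi/2$, shows that it is bounded. The maximum principle now gives
\begin{equation}\label{ext}
\|D^2G_n\|\le\max(C,m_n)\,|\mu|^4|w_0|^2\quad\text{for }|w_0|\ge R,
\end{equation}
where $m_n$ is the maximum of $\|D^2G_n\|$ on $E\cap\{|w_0|\le R\}$. By symmetry this holds on all four ends.

The sequence $m_n$ is bounded. Otherwise, by \eqref{ext} and Montel's theorem, a subsequence of $D^2G_n/m_n$ would converge to a nonzero holomorphic function on $E$. By \eqref{onspec} this function would vanish on $\Sigma$, which is impossible because $\Sigma$ contains arcs in every end.

So a subsequence of $G_n$ converges, locally uniformly off the zeros of $D$, to a meromorphic function $G$. By \eqref{inter},
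\[
Y_\xi G=GY_{\hat\xi},\qquad\det G=1,
\]
where $Y_\xi$ and $Y_{\hat\xi}$ belong to the limit curves.

\medskip\noindent
4. \emph{The limit has no poles on $E$.} At a double zero of $D$, both $Y_n$ and $\hat Y_n$ vanish by Lemma~\ref{spec}. So each $G_n$ is holomorphic there, and hence so is $G$.

At a simple zero, $Y_\xi$ and $Y_{\hat\xi}$ are nonzero. Near it they are both holomorphically conjugate to $X=\left(\begin{smallmatrix}0&D\\1&0\end{smallmatrix}\right)$. Up to holomorphic invertible factors, $G$ therefore equals $g_0+g_1X$, where $g_0,g_1$ are meromorphic and $g_0^2-Dg_1^2$ is holomorphic and nonzero. The order of $g_0^2$ is even and that of $Dg_1^2$ is odd, so neither can have a pole. Thus $g_0$ and $g_1$ are holomorphic.

\medskip\noindent
5. \emph{The limit is scalar.} On the large circles $|k|L=(j+\frac12)\pi$ we have $|D|\ge c|\mu|^2$ by \eqref{asym2}. So by \eqref{ext}, $G$ has at most a pole at $\lambda=\infty$. Consider the Laurent series in $k$
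\[
\tilde G=\Lambda^{-1}\rho_\xi^{-1}G\rho_{\hat\xi}\Lambda ,
\]
where $\rho_\xi$ and $\rho_{\hat\xi}$ are the frames of the limit curves. Its diagonal entries are even in $k$ and its other entries are odd. Hence its leading coefficient is either diagonal or off-diagonal.

Letting $k\to\ri\infty$ in $Y_\xi G=GY_{\hat\xi}$ and using \eqref{asym}, we see that this coefficient commutes with $\sigma_0$. It is therefore a nonzero multiple of the identity or of $\sigma_0$, and so is invertible. As $\det\tilde G=1$, it follows that $\tilde G$ is bounded. Thus $G=O(|\lambda|^{1/2})$, and $G$ has no pole at $\lambda=\infty$.

By symmetry $G$ is bounded on the connected curve $E$, and is therefore constant. The sign changes of $w$ conjugate each $G_n$, and hence $G$, by the matrices $\sigma_j$. So $G$ commutes with all of them and is scalar.

\medskip
We conclude that $Y_\xi=Y_{\hat\xi}$. By \eqref{asym2}, $N_{\xi(x)}=N_{\hat\xi(x)}$. Since $x$ was arbitrary, $\xi=\pm\hat\xi$.
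\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Fix a $C^j$ norm and $\epsilon>0$. By Proposition~\ref{compare} and precompactness, if $\gamma(t)$ and $\gamma(\hat t)$ are close enough in $C^\infty$, then for every $\tau$ the curve $\gamma(t+\tau)$ is within $\epsilon$ of one of $\pm\gamma(\hat t+\tau)$. The curves stay away from the origin. So for small $\epsilon$ the sign cannot change with $\tau$, and it is positive at $\tau=0$.

Since the orbit is totally bounded, the translates $\gamma(t+\cdot)$, $t\in\R$, are then totally bounded for uniform convergence on $\R$. This is Bochner's criterion for almost periodicity.
\end{proof}

\begin{remark}
The positivity of $Q$ is used for the reality of the spectrum in Lemma~\ref{spec}. We do not know whether all solutions are almost periodic when $Q$ is negative definite. Nor have we described the set of all initial curves that blow up when $Q$ has four real roots.
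\end{remark}

\end{document}
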